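\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\T}{^{\top}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Mixed-integer quadratic programming is in NP for algebraic objectives and undecidable for algebraic constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Mixed-integer quadratic programming asks whether a quadratic polynomial is nonpositive at some mixed-integer point of a polyhedron.
    We show that this problem is in NP if the constraint matrix is rational and all other data belong to a real number field, which may be part of the input.
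    This extends a theorem of Del Pia, Dey, and Molinaro (2017) for rational data and answers a question from recent work on cubic integer programming (2026).
    The assumption on the matrix cannot be dropped: with constraints over $\Q(\sqrt2,\sqrt3)$, the problem is undecidable, even for a fixed objective with integer coefficients.
\end{abstract}

\section{Introduction}

Given a polyhedron $P = \{x \in \R^n : Mx \le d\}$, a number $p \in \{0,\dots,n\}$, and a polynomial $f$ of degree at most two, the decision version of \emph{mixed-integer quadratic programming} asks whether the system
\begin{equation}
    \label{eqProblem}
    f(x) \le 0, \qquad x \in P \cap (\Z^p \times \R^{n-p})
\end{equation}
has a solution.
The objective $f$ need not be convex and $P$ need not be bounded, so even decidability is not obvious.
For rational data, it is known that a solvable instance has a solution of polynomial encoding length.
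In the linear case, this is a classical fact (see, e.g., \cite[\S 17.1]{Schrijver}), and Vavasis~\cite{Vavasis} proved it for continuous quadratic programs.
The general statement is due to Del Pia, Dey, and Molinaro~\cite{DDM}.
In contrast, Jeroslow~\cite{Jeroslow} showed that integer programming with arbitrarily many quadratic constraints is undecidable.

Less is known if the data are real algebraic numbers.
Khachiyan and Porkolab~\cite{KP} gave an algorithm that finds integer points in convex semialgebraic sets, and in particular in polyhedra with algebraic coefficients.
Their bounds are polynomial only in fixed dimension, and convexity is essential for their method.
Hieronymi, Nguyen, and Pak~\cite{HNP} showed that linear integer arithmetic with a non-quadratic irrational scalar is undecidable for sentences with four alternating blocks of quantifiers.
Del Pia~\cite{DelPia} characterized unbounded integer quadratic programs geometrically, without assuming that the objective is rational.

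Quadratic objectives with algebraic coefficients also occur in rational problems: an integer cubic program can be unbounded near an irrational ray~\cite{DelPia}, and the derivative of the objective along such a ray is a quadratic polynomial that need not be rational.
A recent paper on cubic integer programming~\cite[Question~10.6]{Cubic} asks whether~\eqref{eqProblem} remains in NP, in variable dimension, if $P$ is rational and the coefficients of $f$ lie in a real number field of fixed degree.
The proof in~\cite{DDM} takes integer steps along the rays on which the quadratic part of $f$ vanishes.
For an objective such as $(x_1 - \sqrt2 x_2)^2$, these rays contain no nonzero integer point.

We answer this question affirmatively, and without a bound on the degree.
A real number field $K = \Q(\theta)$ of degree $D$ is encoded by the minimal polynomial of an algebraic integer $\theta \in \R$ and an isolating interval.
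Its elements are encoded by their rational coordinates in the basis $1, \theta, \dots, \theta^{D-1}$.

\begin{theorem}
    \label{thmMain}
    Let $M$ be rational, and let $d$ and $f$ have coefficients in a real number field $K$ that is part of the input.
    If~\eqref{eqProblem} has a solution, then it has a solution in $\Z^p \times K^{n-p}$ of polynomial encoding length.
    In particular, deciding~\eqref{eqProblem} for such data is in NP.
\end{theorem}

One might expect that the entries of $M$ can be taken from $K$ as well.
Our second result shows that in this case no algorithm exists.

\begin{theorem}
    \label{thmUndecidable}
    Let $K \subseteq \R$ be a Galois extension of $\Q$ of finite degree at least three.
    For every recursively enumerable set $S$ of positive integers, there are a polyhedron $P \subseteq \R^n$ defined over $K$ and a quadratic polynomial $f$ with integer coefficients such that $f \ge 0$ on $P \cap \Z^n$ and
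    \[
        S = \{x_1 : x \in P \cap \Z^n,\ f(x) \le 0\}.
    \]
\end{theorem}

If we take $S$ to be undecidable and add the equation $x_1 = a$ to $P$, we obtain an undecidable family of instances of~\eqref{eqProblem} in which only the integer $a$ varies.

\section{Small solutions}

Let $s$ denote the encoding length of the instance, including that of $K$.
We call a number, vector, matrix, or polynomial over $K$ \emph{small} if its encoding length is $s^{O(1)}$.
A polyhedron is \emph{small} if it is described by finitely many small inequalities, with no bound on their number.
A real number or vector is \emph{moderate} if its entries have absolute value at most $2^{s^{O(1)}}$.
An integer vector is thus small if and only if it is moderate.
The proof composes only a constant number of polynomial bounds, so all hidden constants are absolute.

A linear system of equations over $K$ can be written as a rational system with $D$ times as many equations and unknowns.
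Hence, a solvable small system has a small solution.
In particular, if $\alpha \in K \setminus \{0\}$ is small, then both $\alpha$ and $1/\alpha$ are moderate, and the sign of $\alpha$ can be computed in polynomial time by approximating $\theta$.
The usual arguments for rational polyhedra (see \cite[Chapters~8, 10, and~12]{Schrijver}) now give the following facts.
\begin{itemize}
    \item A nonempty small polyhedron contains a small point. Its faces, vertices, and coordinate projections are small.
    \item Every point of a small pointed polyhedron $Q \subseteq \R^k$ has a representation
    \begin{equation}
        \label{eqMinkowski}
        w + t_1 u_1 + \dots + t_m u_m, \qquad m \le k, \quad t_1,\dots,t_m \ge 0,
    \end{equation}
    where $w \in Q$ is moderate and the $u_i$ are small vectors in the recession cone of $Q$.
    If the constraint matrix is rational, then the $u_i$ can be chosen integer.
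\end{itemize}

Continuous variables are handled by the following version of the argument of Vavasis~\cite{Vavasis}.

\begin{lemma}
    \label{lemContinuous}
    If $x^*$ minimizes a small quadratic polynomial $g$ over a small polytope $R$, then $g$ is constant on a small polytope $R'$ with $x^* \in R' \subseteq R$.
    In particular, $g$ has a small minimizer over $R$.
\end{lemma}
\begin{proof}
    Let $F$ be the face of $R$ that contains $x^*$ in its relative interior, and let the columns of $N$ be a small basis of the linear space parallel to $F$.
    The polytope $R' = \{x \in F : N\T \nabla g(x) = \zero\}$ is small and contains $x^*$.
    For $x \in R'$, we have $g(x) - g(x^*) = \frac12 (\nabla g(x) + \nabla g(x^*))\T (x - x^*) = 0$.
\end{proof}

Next, we treat linear inequalities over $K$.
Since $1, \theta, \dots, \theta^{D-1}$ are linearly independent over $\Q$, a rational vector satisfies a linear equation over $K$ if and only if it satisfies the $D$ rational equations obtained by comparing coordinates.
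Averkov, Keil, and Weltge~\cite{AKW} use this classical observation to merge many equations into one; we use it to split equations.

The \emph{rational hull} of vectors $u_1,\dots,u_m \in K^k$ with $m \le k$ is the smallest rational linear subspace $L \subseteq \R^k$ that contains them.
If $u_i = \sum_j \theta^j u_{ij}$ with $u_{ij} \in \Q^k$, then the observation shows that $L$ is spanned by the $u_{ij}$.
So if the $u_i$ are small, $L$ is the kernel of a small integer matrix $N$.
Suppose further that $z^* \in \Z^k$ and that $z^* + L$ contains a moderate point $w$.
Then $Nz^* = Nw$ is integer and moderate, and hence $z^* + L$ is a small polyhedron, however large $z^*$ may be.

The next lemma is a quantitative form of Kronecker's approximation theorem.
Khachiyan and Porkolab~\cite{KP} use an estimate of this kind in fixed dimension.
We derive it from the flatness theorem: every convex body in $\R^\ell$ without integer points has width $O(\ell^2)$ with respect to some nonzero integer vector~\cite{KL}.

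\begin{lemma}
    \label{lemDense}
    Let $u_1,\dots,u_m$ with $m \le k$ be small vectors in the recession cone of a small polyhedron $Q \subseteq \R^k$, let $L$ be their rational hull, and let $z^* \in \Z^k$.
    If $z^* + L$ contains a moderate point and $Q$ contains a nonempty relatively open subset of $z^* + L$, then $Q$ contains a small integer point.
\end{lemma}
\begin{proof}
    We may assume that $\ell = \dim L \ge 1$, since otherwise $z^*$ itself is such a point.
    Using the Hermite normal form, we find a small integer vector $z_0$ and a small integer matrix $H$ of rank $\ell$ with $(z^* + L) \cap \Z^k = z_0 + H\Z^\ell$.
    The polyhedron $Q' = \{\xi \in \R^\ell : z_0 + H\xi \in Q\}$ is small and full-dimensional.
    Its recession cone contains the small vectors $v_i$ defined by $Hv_i = u_i$.
    By the minimality of $L$, no nonzero integer vector is orthogonal to all $v_i$.

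    Maximizing $\rho \le 1$ subject to $\xi_0 + [-\rho,\rho]^\ell \subseteq Q'$ is a linear program in $(\xi_0,\rho)$ over a small polyhedron.
    Fix a small optimal solution, and note that $\rho > 0$.
    For $T \ge 0$, consider the convex body
    \[
        X_T = \xi_0 + [-\rho,\rho]^\ell + [0,T] v_1 + \dots + [0,T] v_m \subseteq Q'.
    \]
    If $X_T$ contains no integer point, then the flatness theorem gives $\omega \in \Z^\ell \setminus \{\zero\}$ with
    \[
        2\rho \|\omega\|_1 + T \sum_{i=1}^m |\omega\T v_i| = O(\ell^2).
    \]
    The first term shows that $\omega$ is small, with a bound that does not depend on $T$.
    Thus, some $\omega\T v_i$ is a small nonzero element of $K$, and the second term shows that $T$ is at most a moderate number $T_0$.
    Consequently, $X_{T_0+1}$ contains an integer point $\xi$, and $z_0 + H\xi$ is a small integer point of $Q$.
\end{proof}

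\begin{lemma}
    \label{lemLinear}
    If a small polyhedron $Q \subseteq \R^k$ contains an integer point, then it contains a small integer point.
\end{lemma}
\begin{proof}
    Let $z^* \in Q \cap \Z^k$.
    After intersecting $Q$ with an orthant that contains $z^*$, we may assume that $Q$ is pointed.
    For every inequality of $Q$ that is tight at $z^*$, split the corresponding equation into $D$ rational equations.
    Together, these define a small rational affine space $E$ that contains $z^*$.
    The tight inequalities hold on all of $E$, so $Q$ contains a neighborhood of $z^*$ in $E$.

    Represent $z^*$ as in~\eqref{eqMinkowski} with respect to $Q \cap E$, and let $L$ be the rational hull of $u_1,\dots,u_m$.
    Then $z^* + L$ contains the moderate point $w$.
    Since $E$ is rational, we also have $z^* + L \subseteq E$.
    Hence, Lemma~\ref{lemDense} applies.
\end{proof}

We now turn to quadratic objectives.
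A \emph{standard instance} consists of a small polytope $B \subseteq \R^n$ and a small polynomial
\[
    g(y,z) = z\T A z + b(y)\T z + c(y), \qquad (y,z) \in \R^n \times \R^k,
\]
where $A$ is symmetric, $b$ is affine, and $c$ has degree at most two.
A \emph{solution} is a pair $(y,z) \in B \times \Z^k_{\ge 0}$ with $g(y,z) \le 0$.
Observe that
\begin{equation}
    \label{eqShift}
    g(y, z+u) = g(y,z) + b(y)\T u \qquad \text{whenever } Au = \zero.
\end{equation}
Let $C = \{u \in \R^k_{\ge 0} : Au = \zero\}$.
We say that the instance is \emph{reduced} if
\begin{align}
    u\T A u &> 0 \quad \text{for all } u \in \R^k_{\ge 0} \setminus C, \label{eqReducedA} \\
    b(y)\T u &\ge 0 \quad \text{for all } y \in B \text{ and } u \in C. \label{eqReducedB}
\end{align}
As in~\cite{DDM}, we begin by examining the sign of the quadratic part on the recession cone.
Exact steps along its zeros are replaced by suitably rounded steps.

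\begin{lemma}
    \label{lemReduce}
    If a standard instance has a solution, then it has a solution with small $z$, or some of the variables $z_j$ can be fixed to small nonnegative integers such that the resulting instance is reduced and has a solution.
\end{lemma}
\begin{proof}
    Let $\Sigma = \{u \in \R^k_{\ge 0} : \|u\|_1 = 1\}$.
    Suppose first that $u\T A u < 0$ for some $u \in \Sigma$.
    By Lemma~\ref{lemContinuous}, we can choose $u$ small.
    For $y \in B$ and $t \ge 1$, the difference $g(y, \lceil tu \rceil) - t^2 u\T A u$ is at most a moderate multiple of $t$.
    So a moderate choice of $t$ gives a solution with small $z$.

    From now on, assume that $u\T A u \ge 0$ for all $u \ge \zero$.
    If $u \ge \zero$ satisfies $u\T A u = 0$, then increasing one coordinate of $u$ slightly shows that $Au \ge \zero$.
    It follows that $Au$ vanishes on the support of $u$.
    Therefore, the set of zeros of $u\T A u$ in $\Sigma$ is the union of the small polytopes
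    \[
        Z_J = \{u \in \Sigma : u_j = 0 \text{ for } j \notin J,\ (Au)_j = 0 \text{ for } j \in J\}, \qquad J \subseteq \{1,\dots,k\}.
    \]
    Let $\delta > 0$, with $1/\delta$ moderate, be a lower bound on the positive entries of $Au$ over all vertices $u$ of these polytopes.
    Choose a small integer $T \ge 1$ such that $T \ge \sum_{i,j} |A_{ij}|$ and $2\delta T \ge \|b(y)\|_\infty + 1$ for all $y \in B$.

    Let $(y^*,z^*)$ be a solution that minimizes $\|z^*\|_1$, and set $I = \{j : z^*_j \ge T\}$.
    We claim that $(Au)_j = 0$ holds for all $J \subseteq I$, $u \in Z_J$, and $j \in I$.
    Otherwise, there are $J \subseteq I$, a vertex $u$ of $Z_J$, and $j \in I$ with $(Au)_j \ge \delta$.
    Since $Au \ge \zero$, the vector $\gamma = 2Az^* + b(y^*)$ satisfies
    \[
        \gamma\T u \ge 2\delta T - \|b(y^*)\|_\infty \ge 1.
    \]
    Define $v \in \Z^k$ by $v_i = \lceil Tu_i \rceil$ if $\gamma_i \ge 0$ and $v_i = \lfloor Tu_i \rfloor$ otherwise.
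    Then $\zero \le v \le z^*$ and $\gamma\T v \ge T$, so in particular $v \ne \zero$.
    The rounding error $e = v - Tu$ vanishes outside the support of $u$.
    This gives $u\T A e = 0$ and hence $v\T A v = e\T A e \le T$.
    We conclude that
    \[
        g(y^*, z^* - v) = g(y^*,z^*) - \gamma\T v + v\T A v \le 0,
    \]
    which contradicts the choice of $z^*$ and proves the claim.

    Now fix $z_j = z^*_j < T$ for all $j \notin I$.
    The resulting standard instance has a solution, and by the claim it satisfies~\eqref{eqReducedA}.
    We keep the notation $g$, $b$, $C$ for it.
    If it violates~\eqref{eqReducedB}, then $b(y)\T u < 0$ for some vertex $y$ of $B$ and some small $u \in C$.
    By~\eqref{eqShift}, we have $g(y, \lceil tu \rceil) = g(y, \lceil tu \rceil - tu) + t\, b(y)\T u$.
    The first summand is moderate, so a moderate choice of $t$ again gives a solution with small $z$.
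\end{proof}

In a reduced instance, the large part of a solution can be made irrelevant to the objective by adjusting the continuous variables.

\begin{lemma}
    \label{lemFlat}
    Let $(y^*,z^*)$ be a solution of a reduced instance.
    There are small vectors $u_1,\dots,u_m \in C$ with $m \le k$, a moderate point $w^* \in z^* + \spn\{u_1,\dots,u_m\}$, and a point $y'$ in
    \[
        F = \{y \in B : b(y)\T u_1 = \dots = b(y)\T u_m = 0\}
    \]
    such that $g(y',w^*) \le 0$.
\end{lemma}
\begin{proof}
    We first show that $Az^*$ is moderate.
    By Carath\'eodory's theorem, $Az^* = Av$ for some $v \ge \zero$ whose support indexes linearly independent columns of $A$.
    No nonzero vector of $C$ is supported on these indices.
    Thus, \eqref{eqReducedA} and Lemma~\ref{lemContinuous}, applied to the corresponding face of the standard simplex, give $v\T A v \ge \delta \|v\|_1^2$ for some $\delta > 0$ with $1/\delta$ moderate.
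    By~\eqref{eqReducedB} and Farkas' lemma, the system $A\lambda \le b(y)$ is solvable for every vertex $y$ of $B$, and hence has a small solution.
    A convex combination of these solutions is a moderate vector $\lambda$ with $A\lambda \le b(y^*)$.
    Using $z^* \ge \zero$ and the symmetry of $A$, we obtain
    \[
        0 \ge g(y^*,z^*) \ge v\T A v + \lambda\T A v + c(y^*) \ge \delta \|v\|_1^2 + \lambda\T A v + c(y^*).
    \]
    So $v$ is moderate, and $\|Az^*\|_\infty \le \beta$ for a small integer $\beta$.

    The polyhedron $\{z \ge \zero : \|Az\|_\infty \le \beta\}$ is small and has recession cone $C$.
    By~\eqref{eqMinkowski}, we can write $z^* = w_0 + t_1 u_1 + \dots + t_r u_r$, where $r \le k$, the point $w_0$ is moderate, the $u_i \in C$ are small, and $t_1 \ge \dots \ge t_r \ge 0$.
    Let $\eta > 0$, with $1/\eta$ moderate, be a lower bound on all positive values $b(y)\T u_i$ at vertices $y$ of $B$.
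    Choose a moderate $\Lambda \ge 2$ such that $\eta\Lambda > |g(y^*,w_0)|$ and
    \begin{equation}
        \label{eqLipschitz}
        |g((1-\mu) y' + \mu y'', w) - g(y',w)| \le \eta \Lambda \tau \mu
    \end{equation}
    for all $y',y'' \in B$, $\mu \in [0,1]$, $\tau \ge 1$, and $w \in w_0 + \sum_i [0,\tau] u_i$.
    This is possible because the term $w\T A w$ cancels on the left-hand side.

    One of the $r+1$ intervals $(\Lambda^j, \Lambda^{j+1}]$ with $0 \le j \le r$ contains no $t_i$.
    Write it as $(\tau, \Lambda\tau]$, and let $m$ be the number of indices $i$ with $t_i > \Lambda\tau$.
    This defines $u_1,\dots,u_m$ and $F$.
    Since $\tau \le \Lambda^k$ is moderate, so is the point $w^* = w_0 + \sum_{i > m} t_i u_i$.

    Express $y^*$ as a convex combination of vertices of $B$, and let $\mu$ be the total weight of the vertices outside $F$.
    By~\eqref{eqShift} and~\eqref{eqReducedB},
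    \begin{equation}
        \label{eqPenalty}
        0 \ge g(y^*,z^*) = g(y^*,w^*) + \sum_{i=1}^m t_i\, b(y^*)\T u_i \ge g(y^*,w^*) + \eta\Lambda\tau\mu.
    \end{equation}
    For the same reason, $g(y^*,w^*) \ge g(y^*,w_0) > -\eta\Lambda$, so~\eqref{eqPenalty} implies $\mu < 1$.
    Hence, $y^* = (1-\mu) y' + \mu y''$ with $y' \in F$ and $y'' \in B$.
    Combining~\eqref{eqLipschitz} and~\eqref{eqPenalty} gives $g(y',w^*) \le 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
    Let $x^*$ satisfy~\eqref{eqProblem}.
    After intersecting $P$ with an orthant that contains $x^*$, we may assume that $P$ is pointed.
    Since $M$ is rational, \eqref{eqMinkowski} represents $x^*$ using small integer recession directions $r_1,\dots,r_k$.
    Rounding down their multipliers gives $x^* = y_0 + \sum_j z_j r_j$, where $z \in \Z^k_{\ge 0}$ and $y_0 \in P \cap (\Z^p \times \R^{n-p})$ is moderate.
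    Let $B$ be the set of points of $P$ that agree with $y_0$ in the first $p$ coordinates and have maximum norm at most $\lceil \|y_0\|_\infty \rceil$.
    Then $B$ and $g(y,z) = f(y + \sum_j z_j r_j)$ form a standard instance that has a solution, and each of its solutions yields a solution of~\eqref{eqProblem}.
    It suffices to find a solution with small $z$, since Lemma~\ref{lemContinuous} then provides a small $y$.

    By Lemma~\ref{lemReduce}, we may assume that the instance is reduced.
    Apply Lemma~\ref{lemFlat} to a solution $(y^*,z^*)$.
    Let $V$ be the linear span and $L$ the rational hull of $u_1,\dots,u_m$.
    By~\eqref{eqShift},
    \begin{equation}
        \label{eqInvariant}
        g(y, w + v) = g(y,w) \qquad \text{for all } y \in F,\ w \in \R^k,\ v \in V.
    \end{equation}
    As $z^* + L$ contains the moderate point $w^*$, the polytope
    \[
        R = F \times \{w \in z^* + L : \|w\|_\infty \le \lceil \|w^*\|_\infty \rceil\}
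    \]
    is small.
    It contains $(y',w^*)$, so the minimum of $g$ over $R$ is at most zero.

    If the minimum is zero, then $(y',w^*)$ is a minimizer.
    By Lemma~\ref{lemContinuous}, it lies in a small polytope $R' \subseteq R$ on which $g$ vanishes.
    The polyhedron
    \[
        Q = \{z \ge \zero : z \in w + V \text{ for some } (y,w) \in R'\}
    \]
    is small and contains $z^*$.
    By Lemma~\ref{lemLinear}, it contains a small integer point $z$, and by~\eqref{eqInvariant} we have $g(y,z) = 0$ for some $y \in F$.

    If the minimum is negative, let $(y_1,w_1)$ be a small minimizer.
    Since $g(y_1,w_1)$ is small and negative, there is a small $\varepsilon > 0$ such that $g(y_1,\cdot)$ is negative on $w_1 + [-\varepsilon,\varepsilon]^k$.
    By~\eqref{eqInvariant}, it is then negative on the small polyhedron
    \[
        Q = \R^k_{\ge 0} \cap (w_1 + [-\varepsilon,\varepsilon]^k + V),
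    \]
    whose recession cone contains $u_1,\dots,u_m$.
    A coordinate that vanishes on all $u_i$ vanishes on $L$, and is therefore constant and nonnegative on $z^* + L$.
    Every other coordinate is positive at $w_1 + t(u_1 + \dots + u_m)$ for large $t$.
    Thus, $Q$ contains a neighborhood of this point in $z^* + L$.
    Lemma~\ref{lemDense} gives a small integer point $z \in Q$, and $(y_1,z)$ is a solution.

    Finally, a small solution of~\eqref{eqProblem} can be verified in polynomial time, since this only requires the signs of small elements of $K$.
\end{proof}

\section{Undecidability}

Let $K \subseteq \R$ be Galois over $\Q$ of degree $D \ge 3$, with automorphisms $\sigma_1 = \mathrm{id}, \sigma_2, \dots, \sigma_D$ and ring of integers $\cO$.
After fixing a $\Z$-basis of $\cO$, we can regard a variable $x \in \cO$ as $D$ integer variables.
Each $\sigma_j(x)$ is then a linear form with coefficients in $K$.
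For two such variables, the trace $\Tr(xy) = \sum_j \sigma_j(x)\sigma_j(y)$ is a bilinear form with integer coefficients.

We call a relation on variables in $\Z$ and $\cO$ \emph{representable} if it is a coordinate projection of a set $\{x \in P \cap \Z^n : f(x) = 0\}$, where $P$ is a polyhedron defined over $K$ and $f$ is an integer polynomial of degree at most two that is nonnegative on $P \cap \Z^n$.
Linear inequalities over $K$ are representable with $f = 0$.
Representable relations are closed under existential quantification.
They are also closed under conjunction, since we can intersect the polyhedra and add the objectives.

Let $U$ be the group of units $x \in \cO$ with $\sigma_j(x) > 0$ for all $j$.
The following lemma is the only place where the objective is used.

\begin{lemma}
    \label{lemInverse}
    The set $\{(x,y) \in U^2 : xy = 1\}$ is representable.
\end{lemma}
\begin{proof}
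    Impose the inequalities $\Tr(x) \ge 1$, $\Tr(y) \ge 1$, and $\sigma_j(x) \ge 0$, $\sigma_j(y) \ge 0$ for all $j$.
    For $x,y \in \cO$, they hold if and only if all conjugates of $x$ and $y$ are positive.
    In this case, the numbers $\sigma_j(xy)$ are positive and their product is an integer, and hence at least one.
    By the inequality of arithmetic and geometric means, $f = \Tr(xy) - D$ is nonnegative and vanishes precisely if $xy = 1$.
\end{proof}

By Dirichlet's unit theorem, the vectors $(\log \sigma_1(x), \dots, \log \sigma_D(x))$ with $x \in U$ form a lattice of rank $D-1$ in the hyperplane of vectors with coordinate sum zero.
Hence, there is an integer $\kappa \ge 2$ with the following property, where $a \approx b$ stands for the two linear inequalities $b/\kappa \le a \le \kappa b$.
For all positive reals $a_1,\dots,a_D$ with product one, some $x \in U$ satisfies $\sigma_j(x) \approx a_j$ for all $j$.
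Set
\[
    \Gamma = U \cap (1 + \kappa^D \cO).
\]
This is a subgroup of finite index in $U$, so it has rank $D - 1 \ge 2$.
As a non-cyclic subgroup of the positive reals, $\Gamma$ is dense in $\R_{>0}$.

\begin{lemma}
    \label{lemUnitProduct}
    The set $\{(u,v,w) \in \Gamma^3 : uv = w\}$ is representable.
\end{lemma}
\begin{proof}
    By Lemma~\ref{lemInverse}, membership in $U$ and in $\Gamma$ is representable, and we may use $w^{-1}$ as a variable.
    For each $j \in \{1,\dots,D\}$, we require that there is some $x_j \in U$ with
    \[
        \sigma_1(x_j) \approx \sigma_j(u), \quad
        \sigma_2(x_j) \approx \sigma_j(v), \quad
        \sigma_3(x_j) \approx \sigma_j(w^{-1}), \quad
        \sigma_i(x_j) \approx 1 \text{ for } i \ge 4.
    \]
    If $uv = w$, then the right-hand sides have product one, and $x_j$ exists by the choice of $\kappa$.

    Conversely, suppose that $u,v,w \in \Gamma$ satisfy these requirements.
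    Since the conjugates of $x_j$ have product one, we obtain $0 < \sigma_j(uvw^{-1}) \le \kappa^D$ for all $j$.
    As $uvw^{-1} \in \Gamma$, the number $\zeta = (uvw^{-1} - 1)/\kappa^D$ lies in $\cO$.
    All its conjugates have absolute value less than one, and their product is an integer.
    This forces $\zeta = 0$, that is, $uv = w$.
\end{proof}

\begin{lemma}
    \label{lemProduct}
    The set $\{(a,b,c) \in \Z_{>0}^3 : ab = c\}$ is representable.
\end{lemma}
\begin{proof}
    We require that $a,b,c \ge 1$ and that there are $u,v,u',v' \in \Gamma$ with
    \[
        u' \le a \le u, \qquad v' \le b \le v, \qquad c - \tfrac12 \le u'v', \qquad uv \le c + \tfrac12.
    \]
    This is representable by Lemma~\ref{lemUnitProduct}.
    If $ab = c$, then such elements exist because $\Gamma$ is dense in $\R_{>0}$.
    Conversely, the inequalities imply $c - \frac12 \le u'v' \le ab \le uv \le c + \frac12$, and hence $ab = c$.
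\end{proof}

By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Matiyasevich}, every recursively enumerable set of positive integers is a coordinate projection of the set of positive integer solutions of a polynomial equation with integer coefficients.
With auxiliary positive integer variables, such an equation becomes a system of equations of the forms $a = 1$, $a + b = c$, and $ab = c$.
Lemma~\ref{lemProduct} shows that this system is representable, which proves Theorem~\ref{thmUndecidable}.

\section{Remarks}

\subsection{Linear objectives}

Lemma~\ref{lemLinear} does not require a rational constraint matrix.
Applied to the projection of $P$ onto the integer variables, it shows that mixed-integer linear programming is in NP if all data lie in a real number field that is part of the input.
Thus, algebraic constraints and a nonconvex algebraic objective each lead to a problem in NP when they occur separately.
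The undecidability in Theorem~\ref{thmUndecidable} comes from combining irrational constraints with nonconvexity.

\subsection{Real quadratic fields}

The proof of Theorem~\ref{thmUndecidable} needs a unit group of rank at least two, and it leaves open whether~\eqref{eqProblem} is decidable for constraints over a real quadratic field.
However, the bound of Theorem~\ref{thmMain} on the size of solutions already fails for constraints over $\Q(\sqrt2)$.
Indeed, Lemma~\ref{lemInverse} also holds for $D = 2$, and here $U$ consists of the numbers $a_\ell + b_\ell \sqrt2 = (3 + 2\sqrt2)^\ell$ with $\ell \in \Z$.
Every $a_\ell$ is odd, we have $b_{2\ell} = 2 a_\ell b_\ell$, and $b_\ell \equiv 2 \pmod 4$ for odd $\ell$.
For $r \ge 1$, the linear constraints $b_\ell = 2^r t$ and $t \ge 1$, with a new integer variable $t$, can therefore be satisfied precisely if $\ell$ is a positive multiple of $2^{r-1}$.
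This gives a solvable instance with five integer variables and encoding length $O(r)$ in which every solution has a coordinate $a_\ell \ge 3^{2^{r-1}}$.

\end{document}
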